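\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Elliptic genera of Berglund-H\"ubsch models via residues]
{Elliptic genera of Berglund-H\"ubsch models \\ via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's theorem that mirror Berglund-H\"ubsch models
have the same elliptic genus up to sign. The proof sums the residues of one
elliptic function of one variable, and it applies to every group of diagonal
symmetries.
\end{abstract}

\maketitle

\section{Introduction}

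Mirror symmetry predicts that the two members of a mirror pair have the same
elliptic genus up to sign. For the pairs found by Berglund and H\"ubsch [BH],
this prediction is an explicit identity between theta functions.

A Berglund-H\"ubsch model $W/G$ consists of a non-degenerate polynomial $W$
with $d$ variables and $d$ monomials, and a group $G$ of diagonal symmetries.
Its mirror $W^\vee/G^\vee$ has the transposed exponent matrix and the dual
group ([BHe], [K]). The identity in question is
\begin{equation} \label{main}
Ell(W/G, z, \tau) = (-1)^d \, Ell(W^\vee/G^\vee, z, \tau).
\end{equation}

Zhu [Z, Theorem 4.5] proved (\ref{main}) under the Calabi-Yau condition
$\langle J_W \rangle \subset G \subset SL_W$, where the sign equals
$(-1)^{\hat c}$. Following the method of [BL], that proof writes the genus as
a supertrace on a vertex algebra. It needs Borisov's theorems on this algebra
([B1], [B2]), a spectral sequence, and the holomorphicity and transformation
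laws of the genus.

Another route was proposed by Berglund and Henningson [BHe] and taken, for
general $G$, by Ebeling and Takahashi [ET, Section 2]. One first compares the
limits $\tau \to i\infty$, which is done in [EGT] with monomial bases of
Milnor algebras. One then argues as in [DY] that the ratio of the two genera
is constant. This second step needs more than the invariance and the limit of
the ratio: the function $1 + \Delta(\tau)/\wp(z,\tau)^6$ is also elliptic and
modular invariant, and tends to $1$ for generic $z$.

Here we prove (\ref{main}) directly, with $\tau$ fixed. All of the above
arguments use the decomposition of $W$ into chains and loops, and so does
ours. We observe that the twisted sectors of a chain or a loop are residues of
a single elliptic function, whose other residues give the same kind of sum for
a chain with one variable fewer. By induction, the sectors of $W^\vee$ are the
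finite Fourier transform of those of $W$. Summing over $G^\vee$ gives
(\ref{main}). No vertex algebras, Milnor algebras or modular transformations
are involved.

The idea of deducing (\ref{main}) from a Fourier relation between sectors is
due to Berglund and Henningson, who proposed the relation but left it unproved
[BHe, (4.7)]. The cancellation of zeroes between neighbouring variables comes
from the proof of [Z, Theorem 4.2]. The residue theorem has been used to
compare Landau-Ginzburg genera with genera of complete intersections ([MZ],
[GO]), and our residue identity is akin to the reciprocity laws for elliptic
Dedekind sums ([E], [M]).

Section 2 fixes the notation, and Section 3 contains the residue computation.
Section 4 derives the Fourier relation (Theorem \ref{fourier}) and the duality
(Theorem \ref{mirror}). It also gives a short proof of Zhu's result that the
genus is a weak Jacobi form, although the duality no longer depends on it. The
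supertrace interpretation in [Z] is neither used nor reproved.

\section{The Berglund-H\"ubsch construction}

We write $\e(x) = e^{2\pi i x}$ and $\one = (1, \dots, 1)$. Let
$A = (a_{ij})$ be an invertible $d \times d$ matrix of non-negative integers,
and put
$$
W = \sum_{i=1}^d \prod_{j=1}^d X_j^{a_{ij}}, \qquad
W^\vee = \sum_{i=1}^d \prod_{j=1}^d X_j^{a_{ji}}.
$$
Their weights are the entries of $q = A^{-1}\one$ and
$q^\vee = (A^T)^{-1}\one$. As in [Z], both potentials are non-degenerate: the
weights are positive and there are no critical points outside the origin. Note
that
\begin{equation} \label{weights}
\one \cdot q = q^\vee \cdot A q = \one \cdot q^\vee ,
\end{equation}
so they have the same central charge $\hat c = d - 2\, \one \cdot q$.

By the classification of Kreuzer and Skarke [KS], after renumbering the
variables and the monomials, $W$ is a sum of potentials in disjoint sets of
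variables, each of the form
\begin{align*}
& X_1^{a_1}X_2 + \cdots + X_{k-1}^{a_{k-1}}X_k + X_k^{a_k}
&& (\text{chain}, \ k \geq 1), \\
& X_1^{a_1}X_2 + \cdots + X_{k-1}^{a_{k-1}}X_k + X_k^{a_k}X_1
&& (\text{loop}, \ k \geq 2),
\end{align*}
with all $a_j \geq 1$. A Fermat potential is a chain with $k=1$. Thus $A$ is
block diagonal. A block has determinant $a_1 \cdots a_k$ or
$a_1 \cdots a_k - (-1)^k$, so $\det A > 0$.

The groups of diagonal symmetries, written additively, are
$$
\Aut(W) = A^{-1}\mathbb Z^d/\mathbb Z^d, \qquad
\Aut(W^\vee) = (A^T)^{-1}\mathbb Z^d/\mathbb Z^d .
$$
Both have order $\det A$, and $\e(m \cdot An)$ is a perfect pairing between
$m \in \Aut(W^\vee)$ and $n \in \Aut(W)$. The dual $G^\vee$ of a subgroup
$G \subset \Aut(W)$ is its annihilator. Hence
\begin{equation} \label{orth}
|G|\,|G^\vee| = \det A, \qquad
\sum_{m \in G^\vee} \e(m \cdot An) =
\begin{cases} |G^\vee| & \text{if } n \in G, \\
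0 & \text{otherwise.} \end{cases}
\end{equation}

The Calabi-Yau condition $\langle J_W \rangle \subset G \subset SL_W$ means
that $q \in G$ and that $\one \cdot n \in \mathbb Z$ for all $n \in G$. It
implies that $\hat c$ is an integer congruent to $d$ modulo $2$. We assume it
only where stated.

\section{The Kronecker function $K$}

Fix $\tau$ in the upper half plane $H$. Let
$\Lambda = \mathbb Z\tau + \mathbb Z$ and $E = \mathbb C/\Lambda$, and let
$\equiv$ denote congruence modulo $\Lambda$. Jacobi's theta function
\begin{equation} \label{theta}
\Theta(x) = i\,\e\big(\tfrac{\tau}{8} - \tfrac{x}{2}\big) (1 - \e(x))
\prod_{k \geq 1} (1 - \e(k\tau))(1 - \e(k\tau + x))(1 - \e(k\tau - x))
\end{equation}
is odd and entire. Its zeroes are the points of $\Lambda$, all simple, and
\begin{equation} \label{quasi}
\Theta(x+1) = -\Theta(x), \qquad
\Theta(x+\tau) = -\e(-x - \tau/2)\,\Theta(x).
\end{equation}

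Put $h(x) = \operatorname{Im} x/\operatorname{Im}\tau$ and
$[v,x] = h(v)x - h(x)v$. The bracket is $\mathbb R$-bilinear and alternating,
and $[\tau, 1] = 1$. We use Kronecker's function with the customary factor
that makes it periodic in $x$:
$$
K(x,v) = \e(-h(x)v)\, \frac{\Theta'(0)\,\Theta(v-x)}{\Theta(x)\,\Theta(v)},
\qquad x, v \notin \Lambda .
$$

\begin{lemma} \label{K}
For $\lambda \in \Lambda$, and wherever the terms are defined:
\begin{enumerate}
\item[(a)] $K(x+\lambda, v) = K(x,v)$, and $xK(x,v) \to 1$ as $x \to 0$;
\item[(b)] $K(v-x, w)\,K(x,v) = K(v,w)\,K(x, v-w)$;
\item[(c)] $K(x,v) = -\e([v,x])\,K(v,x)$ and
$K(x, v+\lambda) = \e([\lambda, x])\,K(x,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{quasi}), replacing $x$ by $x + \lambda$ multiplies
$\Theta(v-x)/\Theta(x)$ by $\e(h(\lambda)v)$. This gives the periodicity in
(a), and the limit is clear. Since $\Theta$ is odd, both sides of (b) equal
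$$
-\e\big(-h(v)w - h(x)(v-w)\big)\,
\frac{\Theta'(0)^2\,\Theta(v-w-x)}{\Theta(x)\,\Theta(v)\,\Theta(w)} .
$$
Oddness also gives the first formula in (c). The second follows from the first
and (a).
\end{proof}

For the rest of this section $A$ is a single block:
$$
(Ax)_j = a_jx_j + x_{j+1} \quad (j<d), \qquad
(Ax)_d = a_dx_d + \epsilon x_1 ,
$$
with $\epsilon = 0$ for a chain and $\epsilon = 1$ for a loop. Loops have
positive weights as before. For chains we allow any positive integers $a_j$,
so that a chain can always be shortened.

Fix $z \notin \mathbb Q\Lambda$, and define affine functions of
$t \in \mathbb C$ by
$$
x_1 = t, \qquad x_{j+1} = z - a_jx_j \quad (j<d), \qquad s = z - (Ax)_d .
$$
Then $(Ax)_j = z$ for $j<d$. So the points $t \in E$ with $s \equiv 0$
correspond bijectively to the solutions of $Ax = z\one$ in $E^d$.

\begin{prop} \label{residue}
Let $w_1, \dots, w_d \notin \mathbb Q\Lambda$ and $v = A^Tw$. Suppose that
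$v_j \equiv z$ for $j \geq 2$, and also for $j=1$ if $A$ is a loop. Let
$P(t) = \prod_{j=1}^d K(x_j, v_j)$, extended by continuity where possible.
Then
\begin{equation} \label{key}
\frac{1}{\det A} \sum_{t \in E, \ s \equiv 0} P(t)
= \prod_{i=1}^d K(z, w_i).
\end{equation}
\end{prop}

\begin{proof}
Consider
$$
f(t) = P(t)\, K(s, w_d).
$$
It is $\Lambda$-periodic by Lemma \ref{K}(a). Its exponential factors multiply
to a constant, because
$$
\sum_j h(x_j)v_j + h(s)w_d = \sum_i h\big((Ax)_i\big)w_i + h(s)w_d
= h(z) \sum_i w_i .
$$
So $f$ is an elliptic function.

For $j<d$ we have $v_{j+1} - x_{j+1} \equiv a_jx_j$. Every zero of the
denominator $\Theta(x_j)$ is therefore cancelled by a zero of the next
numerator $\Theta(v_{j+1} - x_{j+1})$. Consequently the partial product
$P_k = \prod_{j \leq k} K(x_j, v_j)$ extends continuously to all points with
$x_k \not\equiv 0$, and $f$ can have poles only where $s \equiv 0$ or
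$x_d \equiv 0$. These two sets are disjoint. Indeed, $s \equiv 0$ gives
$a_dx_d \equiv z$ for a chain, and $x_d \in q_dz + \mathbb Q\Lambda$ for a
loop. So all poles are simple.

The slopes of $s$ and $x_d$ in $t$ are $(-1)^d \det A$ and
$(-1)^{d-1}a_1 \cdots a_{d-1}$. At a point with $x_d \equiv 0$ we have
$s \equiv z - \epsilon t$, and $P_{d-1}$ is continuous there, since either
$P_{d-1} = P_0 = 1$ or $a_{d-1}x_{d-1} \equiv z \not\equiv 0$. The residues of
$f$ on $E$ sum to zero, so Lemma \ref{K}(a) gives
\begin{equation} \label{step}
\frac{1}{\det A} \sum_{s \equiv 0} P(t)
= \frac{1}{a_1 \cdots a_{d-1}} \sum_{x_d \equiv 0}
K(z - \epsilon t, w_d)\, P_{d-1}(t).
\end{equation}

If $d=1$, the right side is $K(z,w_1)$, as required. If $d>1$, then
$v_1 = a_1w_1 + \epsilon w_d$, and as functions of $t$,
$$
K(z - \epsilon t, w_d)\, K(t, v_1) = K(z, w_d)\, K(t, a_1w_1).
$$
This is trivial for a chain. For a loop it is Lemma \ref{K}(b), because
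$v_1 \equiv z$. The right side of (\ref{step}) thus becomes
$$
K(z,w_d) \cdot \frac{1}{a_1 \cdots a_{d-1}}
\sum_{z - a_{d-1}x_{d-1} \equiv 0} K(x_1, a_1w_1)
\prod_{j=2}^{d-1} K(x_j, v_j).
$$
The expression after $K(z,w_d)$ is the left side of (\ref{key}) for the chain
with exponents $a_1, \dots, a_{d-1}$ and the parameters $w_1, \dots, w_{d-1}$.
By induction on $d$ it equals $\prod_{i<d} K(z,w_i)$.
\end{proof}

For $d=1$, formula (\ref{key}) is the classical distribution relation of the
Kronecker function.

\section{Elliptic genera of mirror BH-models}

We return to a general $W$. The contribution of the sector
$(n, n') \in \Aut(W)^2$ is
\begin{equation} \label{sector}
Z_W(n,n') = \prod_{j=1}^d \e(-n_jz)\, \frac{\Theta(z - x_j)}{\Theta(x_j)},
\qquad x = qz + n\tau + n' .
\end{equation}
By (\ref{quasi}) it does not depend on the representatives of $n$ and $n'$.
The elliptic genus, as defined in [BHe] and [Z], is
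$$
Ell(W/G, z, \tau) = \frac{1}{|G|} \sum_{n, n' \in G} Z_W(n,n').
$$

\begin{theorem} \label{fourier}
For all $m, m' \in \Aut(W^\vee)$,
\begin{equation} \label{ft}
Z_{W^\vee}(m,m') = \frac{(-1)^d}{\det A} \sum_{n, n' \in \Aut(W)}
\e(m \cdot An' - m' \cdot An)\, Z_W(n,n').
\end{equation}
\end{theorem}

\begin{proof}
Both sides are meromorphic in $z$, so we may assume
$z \notin \mathbb Q\Lambda$. Put
$$
\eta = m\tau + m', \qquad w = q^\vee z + \eta, \qquad
v = A^Tw = z\one + A^T\eta ,
$$
and note that $A^T\eta \in \Lambda^d$. As $(n,n')$ runs through $\Aut(W)^2$,
the vector $x$ in (\ref{sector}) runs once through the solutions of
$Ax = z\one$ in $E^d$. The weights are non-zero, so no $x_j$ or $w_i$ lies in
$\mathbb Q\Lambda$. Multiplying (\ref{key}) over the blocks of $A$, we get
\begin{equation} \label{all}
\frac{1}{\det A} \sum_{n,n'} \prod_j K(x_j, v_j) = \prod_i K(z, w_i).
\end{equation}

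Let $C = \e(-z\,h(z)\, \one \cdot q)\,(\Theta'(0)/\Theta(z))^d$. Since
$h(x_j) = q_jh(z) + n_j$, we have $\prod_j K(x_j, z) = C Z_W(n,n')$. Likewise
$\prod_i K(w_i, z) = C Z_{W^\vee}(m,m')$, with the same $C$ by
(\ref{weights}). Extend the bracket to vectors by summing over coordinates.
Lemma \ref{K}(c) gives
\begin{align*}
\prod_j K(x_j, v_j) &= \e([A^T\eta, x])\, C\, Z_W(n,n'), \\
\prod_i K(z, w_i) &= (-1)^d\, \e([w, z\one])\, C\, Z_{W^\vee}(m,m').
\end{align*}
Finally, $[w, z\one] = [\eta, z\one]$ and
$$
[A^T\eta, x] = [\eta, Ax] = [\eta, z\one] + m \cdot An' - m' \cdot An .
$$
Cancelling $C\,\e([\eta, z\one])$ in (\ref{all}) leaves (\ref{ft}).
\end{proof}

The next two theorems recover [Z, Theorems 4.2 and 4.3]. A reader who wants
only the duality can go straight to Theorem \ref{mirror}.

\begin{theorem} \label{holo}
Every $Z_W(n,n')$, and hence $Ell(W/G, z, \tau)$, is holomorphic on
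$\mathbb C \times H$.
\end{theorem}

\begin{proof}
Fix $\tau$. Each denominator $\Theta(x_j)$ in (\ref{sector}) has simple zeroes
in $z$. Suppose that it vanishes at a given $z$, so that $x_j \equiv 0$. If
$z \equiv 0$, then $\Theta(z - x_j)$ vanishes too. If $z \not\equiv 0$, the
congruence $(Ax)_j \equiv z$ shows that $j$ is not the end of a chain, and
that $\Theta(z - x_{j^+})$ vanishes, where $j^+$ follows $j$ in its chain or
loop. The map $j \mapsto j^+$ is injective. In both cases, then, at least as
many numerators as denominators vanish, and $Z_W(n,n')$ is entire in $z$.

Joint holomorphicity near $(z_0, \tau_0)$ follows from Cauchy's formula on a
circle around $z_0$ on which no denominator vanishes for $\tau$ near $\tau_0$.
\end{proof}

\begin{theorem} \label{jacobi}
Under the Calabi-Yau condition, the genus of $W/G$ is a weak Jacobi form. Its
weight is $0$ and its index is $\hat c/2$, with a character when $\hat c$ is
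odd.
\end{theorem}

\begin{proof}
The computation is the standard one ([BHe], [Z]). We use (\ref{quasi}) and the
classical formulas $\Theta(x, \tau+1) = \e(1/8)\Theta(x,\tau)$ and
$\Theta(x/\tau, -1/\tau) = \kappa(\tau)\,\e(x^2/2\tau)\,\Theta(x,\tau)$, where
$\kappa$ does not depend on $x$. Substitution in (\ref{sector}) gives
\begin{align*}
Z_W(n,n')(z, \tau+1) &= Z_W(n, n+n'), \\
Z_W(n,n')(z/\tau, -1/\tau) &= \e(\hat c z^2/2\tau)\, Z_W(n', -n), \\
Z_W(n,n')(z+1, \tau) &= (-1)^d\, \e(-\one \cdot n)\, Z_W(n, n'+q), \\
Z_W(n,n')(z+\tau, \tau) &= (-1)^d\,
\e\big(\one \cdot n' - \hat c\,(z + \tau/2)\big)\, Z_W(n+q, n'),
\end{align*}
with the right sides evaluated at $(z,\tau)$. For $n, n' \in G$ the numbers
$\one \cdot n$ and $\one \cdot n'$ are integers, and each substitution
permutes $G \times G$. Summing, we obtain the transformation laws.

By Theorem \ref{holo} and the first law, the genus equals
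$\sum_{k \in \mathbb Z} c_k(z)\e(k\tau)$ with $c_k$ entire. Take $z$ real and
irrational, and $0 \leq n_j < 1$. By (\ref{theta}), each factor in
(\ref{sector}) stays bounded as $\operatorname{Im}\tau \to \infty$. So for
$k<0$ the function $c_k$ vanishes at all such $z$, and hence identically.
\end{proof}

\begin{remark}
Put $\hat Z_W(n,m) = (\det A)^{-1} \sum_{n'} \e(m \cdot An')\, Z_W(n,n')$.
Fourier inversion in $m'$ turns (\ref{ft}) into
$\hat Z_W(n,m) = (-1)^d \hat Z_{W^\vee}(m,n)$. This is the form in which the
relation was proposed in [BHe, (4.7)].
\end{remark}

We finish with the duality, which uses only Theorem \ref{fourier}.

\begin{theorem} \label{mirror}
For every subgroup $G \subset \Aut(W)$,
$$
Ell(W/G, z, \tau) = (-1)^d\, Ell(W^\vee/G^\vee, z, \tau).
$$
If $\langle J_W \rangle \subset G \subset SL_W$, the sign equals
$(-1)^{\hat c}$.
\end{theorem}

\begin{proof}
Sum (\ref{ft}) over $m, m' \in G^\vee$ and divide by $|G^\vee|$. By
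(\ref{orth}),
$$
Ell(W^\vee/G^\vee, z, \tau)
= \frac{(-1)^d\,|G^\vee|}{\det A} \sum_{n,n' \in G} Z_W(n,n')
= (-1)^d\, Ell(W/G, z, \tau).
$$
Under the Calabi-Yau condition, $d - \hat c = 2\, \one \cdot q$ is even.
\end{proof}

\end{document}
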